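\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsmath}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\La}{\mathcal{L}}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\var}{var}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}

\title[Eigenfunctions for the Dyson model]{The eigenfunctions of the transfer operator for the Dyson model at all temperatures and fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the transfer operator of a ferromagnetic Ising chain in a non-zero field has an integrable, or a continuous, principal eigenfunction. For the Dyson model, at every temperature and in every non-zero field, an integrable eigenfunction exists exactly when $\alpha>\frac32$, and a continuous one exactly when $\alpha>2$. This proves two conjectures of Makhmudov.

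In zero field we settle the existence of a continuous eigenfunction for all parameters, and of an integrable one for all $\alpha\neq2$. For $\frac32<\alpha<2$ the integrable eigenfunction disappears at the critical point and, contrary to a conjecture, reappears in the whole coexistence region.
\end{abstract}
\maketitle

\section{Introduction}

Let $S$ be the left shift on $X_+=\{\pm1\}^{\Z_+}$, and let $\phi\in C(X_+)$. An \emph{equilibrium state} for $\phi$ is an $S$-invariant probability measure that maximizes the sum of its entropy and the integral of $\phi$. The maximum is the pressure $P(\phi)$. Equilibrium states are usually constructed from the transfer operator
\[
\La_\phi f(x)=\sum_{s=\pm1}e^{\phi(sx)}f(sx),
\]
whose spectral radius is $\lambda=e^{P(\phi)}$. There is always an \emph{eigenprobability}, that is, a probability measure $\rho$ with $\La_\phi^*\rho=\lambda\rho$. By a \emph{continuous eigenfunction} we mean a non-zero $f\in C(X_+)$ with $\La_\phi f=\lambda f$. By an \emph{integrable eigenfunction} we mean a non-zero solution $0\le f\in L^1(\rho)$ of the same equation, for some eigenprobability $\rho$. An integrable eigenfunction exists precisely when some equilibrium state is absolutely continuous with respect to some eigenprobability.

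We consider the potentials
\begin{equation}\label{eq:phi}
\phi(x)=hx_0+\sum_{n\ge1}J_nx_0x_n,\qquad J_n\ge0,\quad \sum_{n\ge1}J_n<\infty,
\end{equation}
and put $r_j=\sum_{n>j}J_n$ for $j\ge0$. If $\sum_jr_j<\infty$, then $\phi$ has summable variations and a continuous eigenfunction exists \cite{W}. The \emph{Dyson potential} is the case $J_n=\beta n^{-\alpha}$ with $\beta>0$ and $\alpha>1$. Here $r_j\asymp(j+1)^{1-\alpha}$, so the classical theory covers $\alpha>2$. For $\alpha\le2$ and $h=0$ there is a phase transition at some $\beta_c\in(0,\infty)$ \cite{Dy,FS}. The following is known in the long-range regime.

\begin{thm}\label{thm:known}
Let $\phi$ be the Dyson potential with $1<\alpha\le2$.
\begin{itemize}
\item[(i)] \cite{JOP} If $h=0$, $\beta<\beta_c$ and $\alpha>\frac32$, there is a continuous eigenfunction.
\item[(ii)] \cite{EFMV,M2} If $h=0$ and $\beta<\beta_c$, there is an integrable eigenfunction.
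\item[(iii)] \cite{M1} Let $h\ne0$ and $\alpha>\frac32$. If $\beta<1/(2\zeta(\alpha))$ or $|h|>2\beta\zeta(\alpha)+\log(4\beta\zeta(\alpha))$, there is an integrable eigenfunction but no continuous one.
\end{itemize}
\end{thm}

The restrictions in (iii) come from Dobrushin's uniqueness condition. Makhmudov \cite{M1} conjectured that they can be dropped, and that for $\alpha\le\frac32$ the equilibrium state and the eigenprobability are mutually singular. Our first theorem proves both conjectures, for arbitrary ferromagnetic couplings. We write $\sigma_j$ for the spin at the site $j$.

\begin{mainthm}\label{thm:A}
Let $\phi$ be given by \eqref{eq:phi}, with $h\neq0$.
\begin{itemize}
\item[(i)] There is a unique equilibrium state $\mu_+$ and a unique eigenprobability $\nu$.
\item[(ii)] If $\sum_jr_j^2=\infty$, then $\mu_+\perp\nu$, and there is no integrable eigenfunction.
\item[(iii)] If $\sum_jr_j^2<\infty$, then $\mu_+$ and $\nu$ are equivalent. The eigenfunction $f=d\mu_+/d\nu$ has the form
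\begin{equation}\label{eq:formula}
f(x)=\kappa(x)\exp\Big(\sum_{j\ge0}b_j(x_j-m_j)\Big),\qquad m_j=\nu(\sigma_j),\quad b_j=\sum_{i\ge0}J_{i+j+1}m_i,
\end{equation}
where $\kappa$ is continuous and strictly positive, and the series converges in $L^2(\nu)$. Both $f$ and $1/f$ belong to $L^p(\nu)$ for every $p<\infty$.
\item[(iv)] There is a continuous eigenfunction if and only if $\sum_jr_j<\infty$. If $\sum_jr_j^2<\infty=\sum_jr_j$, then on every cylinder $f$ has essential supremum $\infty$ and essential infimum $0$.
\end{itemize}
\end{mainthm}

In zero field, van Enter, Fern\'andez, Makhmudov and Verbitskiy \cite{EFMV} conjectured that there is no continuous eigenfunction for $\alpha\le\frac32$, and no integrable one for $\beta>\beta_c$. Our second theorem shows that the first conjecture is true and the second is false.

\begin{mainthm}\label{thm:B}
Let $\phi$ be the Dyson potential with $h=0$ and $1<\alpha\le2$.
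\begin{itemize}
\item[(i)] If $\alpha\le\frac32$ or $\beta\ge\beta_c$, there is no continuous eigenfunction.
\item[(ii)] If $\alpha\le\frac32$ and $\beta>\beta_c$, every equilibrium state is singular with respect to every eigenprobability.
\item[(iii)] The same holds if $\alpha<2$ and $\beta=\beta_c$.
\item[(iv)] If $\frac32<\alpha<2$ and $\beta>\beta_c$, the equilibrium state of the plus phase is equivalent to the eigenprobability of the plus phase. In particular, there is an integrable eigenfunction.
\end{itemize}
\end{mainthm}

\begin{remark}\upshape
(i) Together with Theorem \ref{thm:known}, these results give the following table of eigenfunctions for the Dyson potential. The entry ``integrable'' means that there is an integrable eigenfunction but no continuous one.
\begin{center}
\begin{tabular}{l|ccc}
 & $1<\alpha\le\frac32$ & $\frac32<\alpha<2$ & $\alpha=2$\\ \hline
$h\ne0$ & none & integrable & integrable\\
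$h=0,\ \beta<\beta_c$ & integrable & continuous & continuous\\
$h=0,\ \beta=\beta_c$ & none & none & no continuous one\\
$h=0,\ \beta>\beta_c$ & none & integrable & no continuous one
\end{tabular}
\end{center}
One case remains open: we do not decide whether an integrable eigenfunction exists when $\alpha=2$, $h=0$ and $\beta\ge\beta_c$.

(ii) The thresholds $\frac32$ and $2$ were found in \cite{CDLS} for product-type potentials, and this analogy motivated the conjectures of \cite{M1}. Formula \eqref{eq:formula} makes it exact: up to a continuous factor, $f$ is a product of one-site functions.

(iii) At low temperatures and for a range of $\alpha$, the absence of a continuous eigenfunction already follows from the failure of the $g$-measure property, proved in \cite{BEEL}.
\end{remark}

Section \ref{sec:spec} fixes the notation and states the known results that we use. Section \ref{sec:corr} collects the correlation inequalities that replace Dobrushin's condition. Section \ref{sec:sing} gives a criterion for singularity, and Theorem \ref{thm:A} is proved in Section \ref{sec:A}. In Section \ref{sec:plus} we bound the fluctuations of the plus phase for all $\beta>\beta_c$. Theorem \ref{thm:B} is proved in Section \ref{sec:B}.

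\section{Specifications and Interactions}\label{sec:spec}

A \emph{ferromagnet} on a countable set of sites is given by couplings $K_{xy}=K_{yx}\ge0$, $x\neq y$, with $\sum_yK_{xy}<\infty$, and by fields $g_x\in\R$. Its interaction is
\[
\Phi_{\{x,y\}}=-K_{xy}\sigma_x\sigma_y,\qquad \Phi_{\{x\}}=-g_x\sigma_x.
\]
Its specification in a finite volume $\Lambda$ is proportional to $\exp(-\sum_{V\cap\Lambda\ne\emptyset}\Phi_V)$, and Gibbs measures are defined by the DLR equations \cite{G}. The \emph{plus state} is the limit of the finite-volume measures with plus boundary conditions. It is the stochastically largest Gibbs measure, and it is tail trivial.

The \emph{whole-line} and \emph{half-line models} are the ferromagnets on $\Z$ and on $\Z_+$ with $K_{xy}=J_{|x-y|}$ and $g_x=h$. By spin-flip symmetry we may and do assume $h\ge0$. We use the following notation.
\begin{itemize}
\item $\mu$ and $\nu$ are the plus states of the two models, and $M=\mu(\sigma_0)$.
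\item $\tau_+$ is the marginal on $X_+$ of a measure $\tau$ on $\{\pm1\}^\Z$.
\item $\nu_n$ is the half-line measure in the volume $[0,n)$ with plus spins on $[n,\infty)$. It is a finite ferromagnet with fields $h+r_{n-1-j}$, and $\nu_n\to\nu$.
\item For an interval $I$, $\langle\cdot\rangle_I$ is the measure on $I$ with free boundary conditions, and $\sigma(I)=\sum_{x\in I}\sigma_x$.
\end{itemize}
The constants $c,C>0$ may depend on the model and may change from line to line.

We write $\omega\in\{\pm1\}^\Z$ as a pair $(\xi,\eta)\in X_+\times X_+$, where $\xi_i=\omega_{-1-i}$ and $\eta_j=\omega_j$. The left half-line exerts on the site $j\ge0$ the field
\begin{equation}\label{eq:a}
a_j(\xi)=\sum_{i\ge0}J_{i+j+1}\xi_i,\qquad |a_j(\xi)|\le r_j.
\end{equation}

The equilibrium states of $\phi$ are the marginals $\tau_+$ of the translation-invariant whole-line Gibbs measures \cite[Theorem 15.39]{G}. Every eigenprobability $\rho$ is a half-line Gibbs measure. Moreover, a probability density $f\in L^1(\rho)$ is an eigenfunction if and only if $f\rho$ is an equilibrium state \cite[Section 2.2 and Proposition 3.1]{EFMV}.

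The plus state $\nu$ is an eigenprobability. Indeed, $\nu_n(F)$ is the value of $\La_\phi^nF/\La_\phi^n1$ at the all-plus configuration, so $\nu_n(\La_\phi F)=\nu_{n+1}(F)\,\nu_n(\La_\phi1)$. Hence $\La^*_\phi\nu=\nu(\La_\phi1)\nu$. The eigenvalue is $\lambda$, because $\frac1n\log\La_\phi^n1\to P(\phi)$ uniformly.

\begin{lem}\label{lem:cont}
If $f$ is a continuous eigenfunction, then $|f|$ is a strictly positive one, and
\[
\sup_{n,x,y}\La_\phi^n1(x)/\La_\phi^n1(y)<\infty.
\]
\end{lem}
\begin{proof}
We have $\La_\phi|f|\ge\lambda|f|$, and the two sides have the same $\nu$-integral. Since $\nu$ has full support, they are equal. If $f(x)=0$, then $f$ vanishes on the dense set $\bigcup_nS^{-n}x$, which is impossible. Finally, $\lambda^{-n}\La^n_\phi1$ lies between $|f|/\max|f|$ and $|f|/\min|f|$.
\end{proof}

We need the following facts about the whole-line model. In zero field we write $M(\beta)$ for $M$, so that $\beta_c=\inf\{\beta:M(\beta)>0\}$.

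\begin{thm}\label{thm:phase}
If $h>0$, the whole-line model has a unique Gibbs measure, and its magnetization decreases to the zero-field value of $M$ as $h\downarrow0$ \cite[Chapters IV, V]{E}. For the Dyson model with $h=0$ and $1<\alpha\le2$ the following hold.
\begin{itemize}
\item[(a)] \cite{R} Every translation-invariant Gibbs measure is a mixture of $\mu$ and its spin flip, and $M(\cdot)$ is continuous on $(\beta_c,\infty)$.
\item[(b)] \cite[Section 2]{DT} If $\beta\ge\beta_c$, then $\sum_{x\in I}\sum_{y\in\Z\setminus I}\langle\sigma_u\sigma_x\rangle_I\,J_{|x-y|}\ge1$ for every finite interval $I$ and every $u\in I$.
\item[(c)] If $\alpha<2$ and $\beta=\beta_c$, then $M=0$ \cite{ADS}, and $\mu(\sigma_0\sigma_x)\le C(1+|x|)^{\alpha-2}$. This bound is the infrared bound of \cite{FILS} combined with the Messager--Miracle-Sol\'e inequality; see \cite[Section 3]{P}.
\end{itemize}
\end{thm}

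For $I=[0,n)$, statement (b) reads
\begin{equation}\label{eq:simon}
\sum_{x\in I}\langle\sigma_u\sigma_x\rangle_I\,(r_x+r_{n-1-x})\ge1,\qquad u\in I.
\end{equation}

\section{Correlation inequalities and their corollaries}\label{sec:corr}

We state the inequalities for finite ferromagnets; they pass to infinite-volume limits.

By the \emph{FKG inequality}, increasing functions are positively correlated, and their expectations increase with the fields. By the \emph{GKS inequalities}, if all fields are non-negative, then products of spins have non-negative means and covariances. These means and the partition function then increase with the couplings and the fields.

We use the GHS inequality in the form due to Lebowitz \cite{L}. For fixed couplings,
\begin{equation}\label{eq:GHS}
0\le\cov_g(\sigma_x,\sigma_y)\le\cov_{g'}(\sigma_x,\sigma_y)\qquad\text{if }|g'_w|\le g_w\text{ at every site }w.
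\end{equation}
We recall the reason. Take independent copies $\sigma,\sigma'$ with fields $g,g'$, and let $D$ be the set where they differ. Given $D$, the variables $(\sigma-\sigma')/2$ on $D$ and $(\sigma+\sigma')/2$ on $D^c$ form independent ferromagnets, with the non-negative fields $g-g'$ and $g+g'$. By GKS, their magnetizations are respectively increasing and decreasing in $D$, and the law of $D$ satisfies the FKG lattice condition. Hence $\cov(\sigma_x-\sigma'_x,\sigma_y+\sigma'_y)\le0$, which is \eqref{eq:GHS}.

In zero field we also have the four-point inequality of \cite{L},
\begin{equation}\label{eq:four}
\cov(\sigma_x\sigma_y,\sigma_z\sigma_w)\le\langle\sigma_x\sigma_z\rangle\langle\sigma_y\sigma_w\rangle+\langle\sigma_x\sigma_w\rangle\langle\sigma_y\sigma_z\rangle.
\end{equation}
Furthermore, in zero field, \eqref{eq:GHS} with $g'=0$ and Taylor's formula give
\begin{equation}\label{eq:subg}
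\langle e^{sU}\rangle\le e^{s^2\langle U^2\rangle/2}\qquad\text{for }U=\textstyle\sum_xu_x\sigma_x,\ u_x\ge0,\ s\in\R.
\end{equation}

The next proposition takes the place of the Gaussian concentration bound used in \cite{M1}. It concerns only linear functions of the spins, but it holds at every temperature.

\begin{prop}\label{prop:conc}
Let $h>0$ and $m_j=\nu(\sigma_j)$. For $u\in\ell^2(\Z_+)$, the series $Y_u=\sum_ju_j(\sigma_j-m_j)$ converges in $L^2(\nu)$, and
\[
\nu(Y_u^2)\le\|u\|_2^2/h,\qquad\nu(e^{Y_u})\le e^{4\|u\|_2^2/h}.
\]
The map $u\mapsto e^{Y_u}$ from $\ell^2$ to $L^1(\nu)$ is Lipschitz on bounded sets.
\end{prop}
\begin{proof}
We start with a classical bound on the susceptibility. Consider a finite ferromagnet whose fields are all at least $v>0$. By \eqref{eq:GHS}, for every $s\in[0,v]$ the sum $\sum_y\cov(\sigma_x,\sigma_y)$ is at most its value in the constant field $s$, which is $\frac{d}{ds}\langle\sigma_x\rangle_s$. Integrating over $s$ gives $\sum_y\cov(\sigma_x,\sigma_y)\le1/v$. By Schur's test, $\var(\sum_xu_x\sigma_x)\le\|u\|_2^2/v$. Applied to $\nu_n$, this gives the first bound and the convergence of the series.

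Now let $u$ be finitely supported. Write $u=u'+u''$, where $u''$ contains the entries with $|u_j|>h/2$. Adding $su'$, $0\le s\le1$, to the fields of $\nu_n$ leaves them at least $h/2$. Taylor's formula for the logarithm of the Laplace transform therefore gives, as $n\to\infty$,
\[
\log\nu(e^{Y_{u'}})\le\|u'\|_2^2/h.
\]
Also $|Y_{u''}|\le2\|u''\|_1\le4\|u''\|_2^2/h$. This proves the second bound, which extends to $\ell^2$ by Fatou's lemma. The last assertion follows from $|e^{Y_u}-e^{Y_w}|\le|Y_{u-w}|(e^{Y_u}+e^{Y_w})$ and the Cauchy--Schwarz inequality.
\end{proof}

\section{A criterion for singularity}\label{sec:sing}

We separate the two measures by a statistic that tests the half-line DLR equations. It is a weighted pseudo-likelihood score, and its variance is bounded as in Chatterjee \cite{C}.

\begin{prop}\label{prop:sing}
Let $\sum_jr_j^2=\infty$. Let $\tau$ be a translation-invariant, mixing whole-line Gibbs measure with $\tau(\sigma_0)\ne0$. Then $\tau_+\perp\rho$ for every half-line Gibbs measure $\rho$.
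\end{prop}
\begin{proof}
For $j\ge0$ define bounded functions on $X_+$ by
\[
H_j=h+\sum_{k\ge0,\,k\ne j}J_{|j-k|}\sigma_k,\qquad\psi_j=\sigma_je^{-\sigma_jH_j}\cosh H_j.
\]
Put $a_j=a_j(\xi)$ under $\tau$, and $a_j=0$ under $\rho$. In both cases the local field at $j$ is $H_j+a_j$. The conditional expectation of $\psi_j$ given all spins other than $\sigma_j$ is therefore
\[
e_j=\frac{\sinh a_j\,\cosh H_j}{\cosh(H_j+a_j)}=a_j+O(r_j^2),
\]
with a uniform error term.

Let $d_j=\psi_j-e_j$. For distinct $j,k\ge0$, flipping $\sigma_j$ changes $d_k$ by at most $CJ_{|j-k|}$. Since $d_j$ is orthogonal to every function that does not depend on $\sigma_j$, we get $|\mathbb E\,d_jd_k|\le CJ_{|j-k|}$. With $R_N=\sum_{j<N}r_j^2$, it follows that under both measures
\[
\mathbb E\Big(\sum_{j<N}r_jd_j\Big)^2\le CR_N.
\]

Set $T_N=R_N^{-1}\sum_{j<N}r_j\psi_j$. Then $T_N\to0$ in $L^2(\rho)$. Since $r_j\to0$, we have $\sum_{j<N}r_j^3=o(R_N)$. Hence, in $L^2(\tau)$,
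\[
T_N=\sum_{i\ge0}w_i^N\xi_i+o(1),\qquad w_i^N=R_N^{-1}\sum_{j<N}r_jJ_{i+j+1}.
\]
The weights $w^N_i$ are non-negative, sum to one, and are at most $r_0^2/R_N$, which tends to $0$. By mixing, $T_N\to\tau(\sigma_0)\ne0$ in $L^2(\tau)$. Along a subsequence both convergences hold almost surely. As $T_N$ is a function on $X_+$, this proves singularity.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

Recall that $h>0$. By GKS and the DLR equations,
\begin{equation}\label{eq:m}
M\ge\tanh h,\qquad\tanh h\le m_j\le\tanh(h+2r_0)<1.
\end{equation}

\textbf{Part (i):} The equilibrium state is unique by Theorem \ref{thm:phase}. It remains to show that the half-line model has only one Gibbs measure. We compare it with the whole-line model in the field $h/2$; an argument of this kind appears in \cite{BC}.

Let $\bar g_j=\max\{h,\,h/2+r_j\}$. This field differs from $h$ at finitely many sites. By \cite[Theorem 7.3]{G}, it suffices to prove uniqueness for the half-line model with fields $\bar g$.

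Fix $i\ge0$. For a finite ferromagnet containing $i$ and for vectors $g,q\ge0$, let
\[
\Delta(g,q)=\langle\sigma_i\rangle_{g+q}-\langle\sigma_i\rangle_{g-q}.
\]
This quantity is non-decreasing in $q$ by FKG. It is non-increasing in $g$ by \eqref{eq:GHS}, because $|g-q|\le g+q$.

Start with the volume $[-n,n]$, $g_x=h/2$ and $q_x=\sum_{|y|>n}J_{|x-y|}$. Then $\Delta$ is the difference between the plus and minus boundary conditions on the whole line, so it tends to $0$ as $n\to\infty$. Now let $g_x\to\infty$ for $x<0$. This freezes those spins at $+1$ and leaves a system on $[0,n]$ with $g_j\le h/2+r_j\le\bar g_j$. Raise $g_j$ to $\bar g_j$, and lower $q_j$ to $\sum_{y>n}J_{y-j}$. None of these steps increases $\Delta$. At the end, $\Delta$ is the difference between the plus and minus boundary conditions for the half-line model with fields $\bar g$.

Thus the plus and minus states of that model have the same one-site marginals. They are stochastically ordered, so they coincide, and the Gibbs measure is unique.

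\medskip
\textbf{Part (ii):} The measure $\mu$ is tail trivial, hence mixing, and $M>0$. Apply Proposition \ref{prop:sing}.

\medskip
\textbf{Part (iii):} We use the intermediate interactions of \cite{EFMV}. Let
\[
W_N(\xi,\eta)=\sum_{0\le i,j<N}J_{i+j+1}\,\xi_i\eta_j,
\]
and let $\mu_N$ be the probability measure proportional to $e^{W_N}\,\nu\otimes\nu$. It is a Gibbs measure for the whole-line interaction in which the only bonds kept between the half-lines are those in $W_N$. These specifications converge uniformly to the whole-line specification. So every limit point of $(\mu_N)$ is a whole-line Gibbs measure \cite[Theorem 4.17]{G}, and $\mu_N\to\mu$ by uniqueness.

For $\eta\in[-1,1]^{\Z_+}$ put $a_i^N(\eta)=\sum_{j<N}J_{i+j+1}\eta_j$ if $i<N$, and $a^N_i(\eta)=0$ otherwise. Put $b^N=a^N(m)$. The identity $\xi_i\eta_j-m_im_j=(\xi_i-m_i)\eta_j+m_i(\eta_j-m_j)$ gives
\[
W_N(\xi,\eta)=Y_{a^N(\eta)}(\xi)+Y_{b^N}(\eta)+\text{const}.
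\]
Let $G(u)=\nu(e^{Y_u})$, which is at least $1$ by Jensen's inequality. Integrating out $\xi$, we see that the $\nu$-density of $(\mu_N)_+$ is proportional to
\[
G(a^N(\eta))\,e^{Y_{b^N}(\eta)}.
\]

All coordinates of $a^N(\eta)$ and $a(\eta)$ are dominated by the sequence $r\in\ell^2$. Hence $a^N(\eta)\to a(\eta)$ in $\ell^2$, uniformly in $\eta$. In particular $a:X_+\to\ell^2$ is continuous, and $b^N\to b$. By Proposition \ref{prop:conc}, $G\circ a^N$ converges uniformly to the continuous function $G\circ a\ge1$, and $e^{Y_{b^N}}\to e^{Y_b}$ in $L^1(\nu)$.

Therefore $\mu_+=f\nu$ with $f=\kappa e^{Y_b}$, where $\kappa$ is a positive multiple of $G\circ a$. This is \eqref{eq:formula}. As $f>0$ almost everywhere, the two measures are equivalent. Finally, $\nu(e^{pY_b})\le e^{4p^2\|r\|_2^2/h}$ for every real $p$.

\medskip
\textbf{Part (iv):} By \eqref{eq:m} we have $r_j\tanh h\le b_j\le r_j$. If $\sum_jr_j<\infty$, then \eqref{eq:formula} is continuous, and the eigenvalue equation holds everywhere because $\nu$ has full support.

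Suppose that $\sum_jr_j^2<\infty=\sum_jr_j$. Fix $s=\pm1$ and a cylinder $[w]$ on the sites $[0,k)$. Let $\pi_n:[w]\to[w]$ set the spins on $[k,n)$ equal to $s$. A Gibbs measure is quasi-invariant under finite spin flips, so the preimage of a null set under $\pi_n$ is null. For almost every $x\in[w]$,
\[
sY_b(\pi_nx)=sY_b(x)+\sum_{k\le j<n}b_j(1-sm_j)-s\sum_{k\le j<n}b_j(x_j-m_j).
\]
The first sum tends to infinity by \eqref{eq:m}, and the second is bounded in $L^2(\nu)$. Thus $sY_b$ is not essentially bounded above on $[w]$. Taking both signs gives the assertion about $f$.

If a continuous eigenfunction existed, its modulus would be a multiple of $d\mu_+/d\nu$, by Lemma \ref{lem:cont} and part (i). When $\sum_jr_j=\infty$, this is excluded either by part (ii) or by the unboundedness just proved. \qed

\section{Fluctuations of the plus phase}\label{sec:plus}

In this section $J_n=\beta n^{-\alpha}$ with $1<\alpha<2$, $h=0$ and $\beta>\beta_c$. Our aim is the following estimate.

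\begin{prop}\label{prop:var}
For every $\delta\in(0,1)$ there is $C_\delta$ such that $\var_\nu(\sigma(I))\le C_\delta|I|^{1+\delta}$ for all finite intervals $I\subset\Z_+$.
\end{prop}

At low temperatures, truncated correlations on the whole line can be estimated by a cluster expansion \cite{BCo}. We need the half-line and every $\beta>\beta_c$. The idea is that a noisy observation of the block spins turns part of the interaction into a positive field, to which \eqref{eq:GHS} applies.

Put $\varepsilon=M/100$ and $\theta=M-4\varepsilon$. By Theorem \ref{thm:phase}(a), we can fix $\beta'\in(\beta_c,\beta)$ with $M(\beta')>M-\varepsilon$. Let $\langle\cdot\rangle'_I$ be the free measure on $I$ at inverse temperature $\beta'$.

The first lemma adapts Dyson's hierarchical argument \cite{Dy}. See \cite{BJO} for a random-cluster proof that the half-line and the whole line have the same critical point.

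\begin{lem}\label{lem:box}
There is $L_0$ such that $\langle|\sigma(I)|\rangle'_I\ge(M-2\varepsilon)|I|$ whenever $|I|\ge L_0$.
\end{lem}
\begin{proof}
Let $A,B\subset I$ be adjacent intervals of total length $L$, and put $t=\beta'L^{-\alpha}$. If we subtract $t$ from every coupling between $A$ and $B$, the couplings remain non-negative. So $\langle e^{-t\sigma(A)\sigma(B)}\rangle_I'\le1$ by GKS. The negative part $Q$ of $\sigma(A)\sigma(B)$ therefore has mean at most $1/t$. Since $|\sigma(A)|+|\sigma(B)|-|\sigma(A\cup B)|\le2\sqrt Q$, we obtain
\[
\langle|\sigma(A\cup B)|\rangle_I'\ge\langle|\sigma(A)|\rangle_I'+\langle|\sigma(B)|\rangle_I'-CL^{\alpha/2}.
\]
Fix $\ell$, and bisect $I$ repeatedly until the pieces $A_k$ have lengths in $[\ell,2\ell]$. As $\alpha<2$, the errors form a geometric series, and
\[
\langle|\sigma(I)|\rangle_I'\ge\sum_k\langle|\sigma(A_k)|\rangle_I'-C|I|\,\ell^{\alpha/2-1}.
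\]
By Theorem \ref{thm:phase}(a), the free state on $\Z$ is the average of the plus and minus states. In that state $|\sigma(A)|$ has mean at least $M(\beta')|A|$. Hence $\langle|\sigma(A_k)|\rangle_I'\ge(M-\varepsilon)|A_k|$ for all pieces farther than some $d(\ell)$ from the ends of $I$. Choose $\ell$ large, and then $L_0$ large.
\end{proof}

\begin{lem}\label{lem:field}
Consider a finite ferromagnet with non-negative fields. Suppose that it contains an interval $I$ with $|I|\ge L_0$ on which $K_{xy}\ge\beta'|x-y|^{-\alpha}$. Let $v|I|\ge1/\varepsilon$.
\begin{itemize}
\item[(a)] If the fields on $I$ are at least $v$, then $\langle\sigma(I)\rangle\ge(M-3\varepsilon)|I|$.
\item[(b)] If they are at least $2v$, then $\mathbb P(\sigma(I)\le\theta|I|)\le e^{-\varepsilon v|I|}$.
\end{itemize}
\end{lem}
\begin{proof}
Write $U=\sigma(I)$. By GKS and symmetry,
\[
\langle U\rangle\ge\frac{\langle U\tanh(vU)\cosh(vU)\rangle'_I}{\langle\cosh(vU)\rangle'_I}\ge\langle|U|\rangle'_I-\frac1v.
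\]
Here we used that $y\tanh(vy)\ge|y|-1/v$, and that $|U|$ and $\cosh(vU)$ are positively correlated, both being increasing functions of $|U|$. Lemma \ref{lem:box} now gives (a).

For (b), apply (a) after lowering the fields on $I$ by $s\in[0,v]$, and integrate over $s$. This gives $\log\langle e^{-vU}\rangle\le-v(M-3\varepsilon)|I|$. Markov's inequality completes the proof.
\end{proof}

We next use the Hubbard--Stratonovich transformation, as was done for $\beta<\beta_c$ in \cite{BD}. Let $A_1,\dots,A_N\subset[0,n)$ be disjoint intervals of length at most $L$, and put $t=(\beta-\beta')L^{-\alpha}$. Let $\sigma$ have law $\nu_n$, let $\zeta_1,\dots,\zeta_N$ be independent standard Gaussian variables, independent of $\sigma$, and set
\begin{equation}\label{eq:HS}
z_k=t\,\sigma(A_k)+\sqrt t\,\zeta_k.
\end{equation}
Given $z$, the law of $\sigma$ is proportional to $\nu_n(\sigma)\prod_k\exp\big(z_k\sigma(A_k)-\frac t2\sigma(A_k)^2\big)$. So the field $z_k$ is added on $A_k$, and the couplings inside $A_k$ are lowered by $t$. The result is a ferromagnet with $K_{xy}\ge\beta'|x-y|^{-\alpha}$.

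\begin{lem}\label{lem:LD}
For all $n$ and all intervals $I\subset[0,n)$, we have $\nu_n(\sigma(I)\le\theta|I|)\le Ce^{-c|I|^{2-\alpha}}$.
\end{lem}
\begin{proof}
We may assume that $|I|$ is large. Choose intervals $I=I_0\subset\dots\subset I_p=[0,n)$ with $|I_{k+1}|=\min\{2|I_k|,n\}$, and let $q_k=\nu_n(\sigma(I_k)\le\theta|I_k|)$. All fields of $\nu_n$ are at least $r_{n-1}\ge cn^{1-\alpha}$. By Lemma \ref{lem:field}(b), $q_p\le e^{-cn^{2-\alpha}}$.

For $k<p$, apply \eqref{eq:HS} to the single interval $I_{k+1}$, with $L=|I_{k+1}|$, and put $u=\theta tL/2$. If $\sigma(I_{k+1})>\theta L$ and $z<u$, then $\sqrt t\,\zeta<-u$. Hence $\mathbb P(z<u)\le q_{k+1}+e^{-u^2/2t}$. Given $z\ge u$, Lemma \ref{lem:field}(b) applies to $I_k$ with $v=u/2$. Thus
\[
q_k\le q_{k+1}+e^{-u^2/2t}+e^{-\varepsilon u|I_k|/2}\le q_{k+1}+2e^{-c(2^k|I|)^{2-\alpha}}.
\]
Sum over $k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:var}]
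We may assume that $|I|$ is large. Put $\ell=\lceil|I|^\delta\rceil$, and divide $I$ into intervals $A_1,\dots,A_N$ with lengths in $[\ell,2\ell]$. Take $n$ large, depending on $I$, and apply \eqref{eq:HS} with $L=2\ell$. Set
\[
u=\theta t\ell/2,\qquad V=\var_{\nu_n}(\sigma(I)),\qquad F(z)=\mathbb E[\sigma(I)\mid z],\qquad Z=\sum_kz_k.
\]
Then
\begin{equation}\label{eq:Z}
\cov(Z,F)=\cov(Z,\sigma(I))=tV,\qquad\var Z=t^2V+tN.
\end{equation}
By Lemma \ref{lem:LD} and the Gaussian tail bound, $q:=\mathbb P(\min_kz_k<u)\le C|I|e^{-c\ell^{2-\alpha}}$.

We first bound the gradient of $F$ on $[u,\infty)^N$. Let $\langle\cdot\rangle_{(v)}$ be the conditional ferromagnet in which every $z_k$ equals $v$. By \eqref{eq:GHS}, for $z\in[u,\infty)^N$ and $0\le v\le u$,
\[
\partial_kF(z)=\cov(\sigma(I),\sigma(A_k)\mid z)\le\frac{d}{dv}\langle\sigma(A_k)\rangle_{(v)}.
\]
Since $u\ell\asymp\ell^{2-\alpha}$ is large, Lemma \ref{lem:field}(a) gives $\langle\sigma(A_k)\rangle_{(u/2)}\ge(M-3\varepsilon)|A_k|$.

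On the other hand, $u\asymp\ell^{1-\alpha}$ is small. So the whole-line magnetization in the field $u$ is less than $M+\varepsilon$, by Theorem \ref{thm:phase}. By GKS, we may compare $\langle\cdot\rangle_{(u)}$ with the model on $[-n,n)$ with plus boundary conditions and field $u$. For large $n$ this gives $\langle\sigma(A_k)\rangle_{(u)}\le(M+\varepsilon)|A_k|$. Averaging over $v\in[u/2,u]$, we find
\[
\partial_kF(z)\le\frac2u\cdot4\varepsilon\cdot2\ell=\frac{32\varepsilon}{\theta t}\le\frac1{2t}.
\]

Define $\tilde F(z)=F(\max\{z_1,u\},\dots,\max\{z_N,u\})$. Then $Z/(2t)-\tilde F$ is increasing in $z$, and hence in $(\sigma,\zeta)$. So is $Z$. The law of $(\sigma,\zeta)$ is a product of measures satisfying the FKG inequality, so it satisfies the inequality too. As in Newman's comparison argument \cite{N}, we conclude that
\[
\cov(Z,\tilde F)\le\frac{\var Z}{2t}.
\]
Moreover, $|F-\tilde F|\le2|I|$, and $F=\tilde F$ outside an event of probability $q$. Since $\var Z\le C|I|^2$, the Cauchy--Schwarz inequality gives $|\cov(Z,F-\tilde F)|\le C|I|^2\sqrt q\le C_\delta$. By \eqref{eq:Z},
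\[
tV\le\tfrac12(tV+N)+C_\delta.
\]
Therefore $V\le(N+2C_\delta)/t\le C'_\delta|I|\,\ell^{\alpha-1}\le C''_\delta|I|^{1+\delta}$. Let $n\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

\textbf{Part (i):} Let $Z_n$ be the free partition function of $I=[0,n)$. Reflecting $I$, we have
\[
\La_\phi^n1(x)=Z_n\Big\langle\exp\sum_{i\in I}a_i(x)\sigma_i\Big\rangle_I.
\]
If $x$ is the alternating configuration, then $|a_i(x)|\le J_{i+1}$, and so $\La^n_\phi1(x)\le e^{r_0}Z_n$. If $x$ is the all-plus configuration, then $a_i(x)=r_i$. With $U_n=\sum_{i\in I}r_i\sigma_i$, this gives
\[
\La_\phi^n1(x)=Z_n\langle\cosh U_n\rangle_I\ge\tfrac12Z_n\langle U_n^2\rangle_I.
\]
By Lemma \ref{lem:cont}, it suffices to show that $\langle U_n^2\rangle_I\to\infty$.

If $\alpha\le\frac32$, this follows from the GKS bound $\langle U_n^2\rangle_I\ge\sum_{i<n}r_i^2$. If $\beta\ge\beta_c$, multiply \eqref{eq:simon} by $r_u$ and sum over $u$. Writing $\tilde U_n$ for the reflection of $U_n$, we obtain
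\[
\sum_{u<n}r_u\le\langle U_n(U_n+\tilde U_n)\rangle_I\le2\langle U_n^2\rangle_I.
\]
The left side diverges because $\alpha\le2$.

\medskip
\textbf{Part (ii):} Here $\sum_jr_j^2=\infty$ and $M>0$. Proposition \ref{prop:sing} applies to $\mu$ and to its spin flip. By Theorem \ref{thm:phase}(a), every equilibrium state is a mixture of their marginals.

\medskip
\textbf{Part (iii):} By GKS and Theorem \ref{thm:phase}(c), $0\le\nu(\sigma_j)\le M=0$. Hence $\mu$ and $\nu$ are the only Gibbs measures of the two models, and both are limits of free measures. We show that they differ by a fixed amount on every dyadic scale.

For an interval $I$, put $U_I=|I|^{-\alpha/2}\sigma(I)$. Let $\tau\in\{\mu,\nu\}$. By Theorem \ref{thm:phase}(c) and GKS,
\begin{equation}\label{eq:up}
0\le\tau(U_IU_{I'})\le C\,(|I|/|I'|)^{1-\alpha/2}\qquad\text{if }|I|\le|I'|.
\end{equation}
Likewise, $\tau(U_IU_{I'})\le CK^{\alpha-2}$ if $|I|=|I'|=L$ and the two intervals are at distance at least $KL$.

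We also need the lower bound
\begin{equation}\label{eq:low}
\nu(U_I^2)\ge\langle U_I^2\rangle_I\ge c_0>0.
\end{equation}
A percolation analogue is proved in \cite{BB}. Take $I=[0,L)$ and sum \eqref{eq:simon} over $u$. By reflection symmetry,
\[
L\le2\sum_{x\in I}r_x\langle\sigma_x\,\sigma(I)\rangle_I.
\]
Since $\langle\sigma_x\,\sigma(I)\rangle_I\le CL^{\alpha-1}$, the terms with $x<\delta L$ contribute at most $CL^{\alpha-1}(\delta L+1)^{2-\alpha}$. This is at most $L/2$ for small $\delta$ and large $L$. The other terms contribute at most $C(\delta L)^{1-\alpha}\langle\sigma(I)^2\rangle_I$. This proves \eqref{eq:low} for large $L$. For bounded $L$ it follows from $\langle\sigma(I)^2\rangle_I\ge L$.

Now let
\[
D=[-L,0),\qquad A=[0,L),\qquad B=[(K+1)L,(K+2)L),\qquad F_L=U_AU_B.
\]
By GKS, $\nu(F_L^2)\ge\nu(U_A^2)\nu(U_B^2)\ge c_0^2$, while $0\le\nu(F_L)\le CK^{\alpha-2}$. Fix an integer $K$ so large that $\var_\nu F_L\ge c_0^2/2$ for all $L$.

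Let $\nu^0=\nu\otimes\nu$ be the measure of the two decoupled half-lines. Put $W=sU_D(U_A+U_B)$ with $0<s\le\beta(K+3)^{-\alpha}$. The couplings in $W$ do not exceed those of the whole-line model. By \eqref{eq:subg} and \eqref{eq:up}, the variables $U_D$ and $U_A+U_B$ are sub-Gaussian, uniformly in $L$. We can therefore fix $s$, independent of $L$, such that
\[
\nu^0(e^W)\le\nu\big(e^{Cs^2(U_A+U_B)^2}\big)\le2.
\]
By GKS, $\mu(F_L)\ge\nu^0(F_Le^W)/\nu^0(e^W)$, and $\cov_{\nu^0}(F_L,W^k)\ge0$ for every $k$. Keeping only $k=2$ in the exponential series gives
\begin{align*}
\mu(F_L)-\nu(F_L)&\ge\tfrac14\cov_{\nu^0}(F_L,W^2)
=\tfrac{s^2}4\,\nu^0(U_D^2)\,\cov_\nu\big(F_L,(U_A+U_B)^2\big)\\
&\ge\tfrac{s^2}2\,c_0\var_\nu F_L\ \ge\ \tfrac14s^2c_0^3=:c_1.
\end{align*}

By \eqref{eq:four} and \eqref{eq:up}, $\cov_\tau(F_{2^k},F_{2^l})\le C2^{-(2-\alpha)|k-l|}$ for $\tau\in\{\mu,\nu\}$. Hence
\[
T_N=\frac1N\sum_{k=1}^N\big(F_{2^k}-\nu(F_{2^k})\big)
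\]
has variance $O(1/N)$ under both measures. Its mean is $0$ under $\nu$ and at least $c_1$ under $\mu$. The event $\{T_N>c_1/2\}$ depends only on the spins in $\Z_+$. Its probability tends to $0$ under $\nu$ and to $1$ under $\mu$, so $\mu_+\perp\nu$.

\medskip
\textbf{Part (iv):} We prove that $\mu_+$ and $\nu$ are equivalent. For a bounded sequence $a$, let $\nu_n^a$ be the measure $\nu_n$ with the additional fields $a_j$, and let $\nu^a=\lim_n\nu_n^a$ be the corresponding plus state.

\smallskip\noindent
\textbf{Claim 1:} $\mu_+=\int\nu^{a(\xi)}\,d\mu$, with $a(\xi)$ as in \eqref{eq:a}.

This is a form of the global Markov property of the plus state \cite{F}. Let $F$ be an increasing local function on $X_+$. For large $n$, put $F_n(\xi)=\nu_n^{a(\xi)}(F)$, which is increasing in $\xi$. By the DLR equations and FKG, $\mu(F)\le\mu(F_n)$. Let $\mu^{(n)}$ be the measure on $[-n,n)$ with plus boundary conditions. It dominates $\mu$, so
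\[
\mu(F_n)\le\mu^{(n)}(F_n)=\mu^{(n)}(F)\longrightarrow\mu(F).
\]
Thus $\mu(F)=\lim_n\mu(F_n)=\int\nu^{a(\xi)}(F)\,d\mu$. Such functions $F$ determine the measure.

\smallskip\noindent
\textbf{Claim 2:} If $0\le a_j\le r_j$ for all $j$, then $\nu^a$ and $\nu$ are equivalent.

Let $I_k=[2^k-1,2^{k+1}-1)$. All covariances of spins are non-negative. So Proposition \ref{prop:var}, with $\delta<2\alpha-3$, gives
\[
\Gamma:=\sum_{i,j\ge0}r_ir_j\cov_\nu(\sigma_i,\sigma_j)\le C\Big(\sum_{k\ge0}2^{k(1-\alpha)}\sqrt{\var_\nu(\sigma(I_k))}\Big)^2<\infty.
\]
For $s\in[0,1]$ and $n'>n$, the measure $\nu_n^{sa}$ is obtained from $\nu_{n'}$ by raising the fields, those on $[n,n')$ to infinity. By \eqref{eq:GHS}, and letting $n'\to\infty$, the spin covariances of $\nu_n^{sa}$ are at most those of $\nu$. With $U=\sum_{j<n}a_j\sigma_j$, the relative entropies therefore satisfy
\[
H(\nu_n^a\,|\,\nu_n)+H(\nu_n\,|\,\nu_n^a)=\nu_n^a(U)-\nu_n(U)=\int_0^1\var_{\nu_n^{sa}}(U)\,ds\le\Gamma.
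\]
By lower semicontinuity, $H(\nu^a\,|\,\nu)$ and $H(\nu\,|\,\nu^a)$ are both finite. This proves Claim 2.

\smallskip
By the ergodic theorem, for $\mu$-almost every $\xi$ there is $C(\xi)$ such that
\[
\xi_0+\dots+\xi_i\ge\tfrac M2(i+1)-C(\xi)\qquad\text{for all }i\ge0.
\]
Since $J$ is decreasing, summation by parts gives $a_j(\xi)\ge\frac M2r_j-C(\xi)J_{j+1}$. As $J_{j+1}/r_j\to0$, only finitely many of the $a_j(\xi)$ are negative. Replacing these by $0$ changes $\nu^{a(\xi)}$ by a density that is bounded above and away from zero.

By Claim 2, $\nu^{a(\xi)}$ is thus equivalent to $\nu$ for almost every $\xi$. By Claim 1, so is $\mu_+$. Since $\nu$ is an eigenprobability and $\mu_+$ is an equilibrium state, $d\mu_+/d\nu$ is an integrable eigenfunction. \qed

\end{document}
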